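\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Quantum Diffusion for Random Band Matrices\\ via Self-Avoiding Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Erd\H{o}s and Knowles that a Hermitian or symmetric random band matrix of band width $W$ in $d \geq 1$ dimensions generates diffusive dynamics for times $t \ll W^{d/3}$, uniformly in the size of the matrix. The proof uses no Feynman graphs and no local law. Sums over self-avoiding paths are exactly orthogonal, and they satisfy the Chebyshev recursion up to a small error. One application of Duhamel's formula then compares the quantum particle with a classical random walk, with an error $O(t^{3/2} W^{-d/2})$ in total variation.
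\end{abstract}

\section{Introduction}

A random band matrix $H$ describes a quantum particle on a lattice which hops, with independent random amplitudes, between sites at distance at most $W$. As $W$ grows, the model passes from a short-range disordered system to a Wigner matrix, and so it is a standard testing ground for the transition between localized and extended states. If successive hops were independent, the particle would travel a distance $W\sqrt{t}$ in time $t$. They are not independent, because the particle may return to amplitudes that it has already seen.

Erd\H{o}s and Knowles \cite{EK1} proved that the motion is nevertheless diffusive for $t \ll W^{d/3}$, with a limiting profile that is a mixture of heat kernels. They deduced a lower bound on the localization length of most eigenvectors. Their proof expands $\ee^{-\ii t H/2}$ in nonbacktracking powers of $H$, using an identity from \cite{BY, FS, So}. The expectation then becomes a sum over graphs, which are reduced to skeletons, estimated and counted. The method was extended to general entries in \cite{EK2}, and to fluctuations in \cite{Mar}.

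Later work has mostly studied the resolvent, which describes the dynamics averaged over time. Diffusion profiles were derived from self-consistent equations in \cite{EKYY}, with a shorter proof in \cite{HM}, from high-order expansions in \cite{YYY}, and from stochastic flows in \cite{DY, YY, ER}. These works reach longer times than \cite{EK1}, and the most recent ones give far more information on the eigenvectors. They rest on local laws and on high-probability estimates of fluctuating error terms. For the propagator at a fixed time, with no upper bound on the size of the matrix, the proofs known to us are the graphical ones of \cite{EK1, EK2}.

In this paper we prove the theorem of \cite{EK1} in full by an elementary argument, contained in Sections \ref{sec:paths}--\ref{sec:walk}. The disorder enters only through the fact that different monomials in independent centred variables are orthogonal. The Hermitian and symmetric cases are treated together. The only outside tools are Parseval's identity and L\'evy's continuity theorem. Section \ref{sec:deloc} recovers the delocalization theorem. Section \ref{sec:further}, which is not needed for the main result, extends the time scale to $W^{2/5}$ for $d = 1$ and to $W^{d/2}$ for $d \geq 2$, and allows general entries with four moments.

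Several ingredients come from earlier work. The coefficients $\alpha_n(t)$ below, and the picture of a random walk stopped after a random number of steps, are those of \cite{EK1}. The limit law of that number was found by Konno \cite{Ko} for quantum walks on trees, and is derived by stationary phase in \cite{EK1}. We derive it by the Fourier method that Grimmett, Janson and Scudo \cite{GJS} used for discrete quantum walks. Sums over self-avoiding paths appear in community detection \cite{Mas} and in the analysis of iterative algorithms. The closest result there is that of Jones and Pesenti \cite{JP}, who approximate a nonbacktracking iteration for a Wigner matrix by such sums, using a combinatorial moment estimate. Bounding a Duhamel remainder by unitarity is standard for random Schr\"odinger operators; see \cite{ESY}. Our contribution is to apply this bound to an approximate solution built from self-avoiding paths, for which the remainder can be estimated in a few lines.

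\section{The setup}

Fix $d \geq 1$ and let $W > 1$. Put
\[
\mathcal D := \{a \in \Z^d : 1 \leq \abs{a} \leq W\}, \qquad M := \abs{\mathcal D},
\]
where $\abs{a}$ is the Euclidean norm. Thus $M$ is of order $W^d$. We identify the cube
\[
\Lambda_N := \{-[N/2], \dots, N - 1 - [N/2]\}^d
\]
with the torus $\Z^d / N\Z^d$, and write $\abs{x - y}$ for the periodic distance. Two sites are \emph{neighbours}, written $x \sim y$, if $1 \leq \abs{x - y} \leq W$. In that case $\{x,y\}$ is an \emph{edge}. We assume $N > 2W$, so that every site has exactly $M$ neighbours. For large $W$ this follows from the hypothesis $N \geq W^{1 + d/6}$ of the main theorem.

To each edge we attach a random variable $\xi_{xy} = \overline{\xi_{yx}}$, independently for different edges. It is uniform on the unit circle in the Hermitian case, and uniform on $\{-1, 1\}$ in the symmetric case. We set $\xi_{xy} = 0$ if $x \not\sim y$. The band matrix $H$ of \cite{EK1} and a convenient multiple $K$ of it are given by
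\[
H_{xy} := \frac{\xi_{xy}}{\sqrt{M - 1}}, \qquad K_{xy} := \frac{\xi_{xy}}{\sqrt{M}}.
\]
The proof of diffusion uses only independence and the properties
\begin{equation} \label{entries}
\E\, \xi_{xy} = 0, \qquad \abs{\xi_{xy}} = 1 \qquad (x \sim y).
\end{equation}

We write $\delta_x$ for the standard basis vectors of $\ell^2(\Lambda_N)$ and $\norm{\cdot}$ for its norm. For a random vector $u$ we put
\[
\norm{u}_2 := \bigl(\E \norm{u}^2\bigr)^{1/2}.
\]

\section{Scaling and results}

The averaged probability of finding the particle at $x$ at time $t$ is
\[
\varrho(t,x) := \E\, \bigl\lvert \langle \delta_x, \ee^{-\ii t H/2} \delta_0 \rangle \bigr\rvert^2 .
\]
Time is measured in units of $\eta := W^{d\kappa}$, and space in units of $W\sqrt{\eta}$. The following is Theorem 3.1 of \cite{EK1}.

\begin{theorem}[Quantum diffusion] \label{thm:main}
Let $0 < \kappa < 1/3$, $T_0 > 0$ and $\varphi \in C_b(\R^d)$. Then
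\begin{equation} \label{main}
\lim_{W \to \infty} \sum_{x \in \Lambda_N} \varrho\bigl(W^{d\kappa} T, x\bigr)\, \varphi\biggl(\frac{x}{W^{1 + d\kappa/2}}\biggr) = \int_{\R^d} \dd X \, L(T,X)\, \varphi(X),
\end{equation}
uniformly in $N \geq W^{1 + d/6}$ and $0 \leq T \leq T_0$, where
\begin{align*}
L(T,X) &:= \int_0^1 \dd \lambda \, \frac{4}{\pi} \frac{\lambda^2}{\sqrt{1 - \lambda^2}} \, G(\lambda T, X), \\
G(T,X) &:= \biggl(\frac{d+2}{2\pi T}\biggr)^{d/2} \ee^{-\frac{d+2}{2T} \abs{X}^2}.
\end{align*}
For $T = 0$ the right-hand side of \eqref{main} is read as $\varphi(0)$.
\end{theorem}

We derive it from a bound that involves no limit. Define $\alpha_n(t)$ by the sine series
\begin{equation} \label{alpha}
g_t(\theta) := \ee^{-\ii t \cos\theta} \sin\theta = \sum_{n \geq 0} \alpha_n(t) \sin\bigl((n+1)\theta\bigr).
\end{equation}
Parseval's identity gives $\sum_n \abs{\alpha_n(t)}^2 = 1$, so there is a random integer $\nu_t$ with
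\[
\P(\nu_t = n) = \abs{\alpha_n(t)}^2.
\]
Let $(X_n)_{n \geq 0}$ be a random walk on $\Z^d$, independent of $\nu_t$, which starts at $0$ and has steps uniform on $\mathcal D$. Set
\[
p(t,x) := \P\bigl(X_{\nu_t} \in x + N\Z^d\bigr).
\]

\begin{theorem}[Comparison with a random walk] \label{thm:comparison}
Let $t \geq 0$ and $\tau := t\sqrt{M/(M-1)}$. For all $W > 1$ and $N > 2W$,
\[
\sum_{x \in \Lambda_N} \abs{\varrho(t,x) - p(\tau,x)} \leq \frac{4\, \tau^{3/2}}{\sqrt{M}}.
\]
\end{theorem}

Finally we turn to eigenvectors. Let $(\psi_j)$ be an orthonormal eigenbasis of $H$, and let $P_{x,\ell}$ be the projection onto the sites $y$ with $\abs{y - x} \geq \ell$. As in \cite{EK1}, the eigenvectors localized on the scale $\ell$ are indexed by
\[
\mathfrak A_{\varepsilon,\ell} := \Bigl\{ j : \sum_x \abs{\psi_j(x)} \, \norm{P_{x,\ell}\, \psi_j} < \varepsilon \Bigr\}.
\]

\begin{theorem}[Delocalization] \label{thm:deloc}
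Let $0 < \varepsilon < 1$, $0 < \kappa < 1/3$ and $\ell = W^{1 + d\kappa/2}$. Then $N^{-d}\, \E \abs{\mathfrak A_{\varepsilon,\ell}} \to 0$ as $W \to \infty$, uniformly in $N \geq W^{1 + d/6}$.
\end{theorem}

This implies Theorem 3.3 of \cite{EK1}, where the upper limit is bounded by $2\sqrt{\varepsilon}$.

\section{Main ideas of the proof}

Suppose that random vectors $\Phi_0 = \delta_0, \Phi_1, \Phi_2, \dots$ were orthonormal and satisfied $K\Phi_n = \Phi_{n+1} + \Phi_{n-1}$. In this basis the dynamics would be free motion on a half-line, and the solution would be $\sum_n \alpha_n(t) \Phi_n$.

Sums over nonbacktracking paths satisfy such a recursion almost exactly, but they are not orthogonal. Estimating their overlaps is the purpose of the graphical expansion in \cite{EK1}. We make the opposite choice, and sum over self-avoiding paths only. Orthogonality is then exact. The recursion fails only because the next step may hit one of the $n$ sites already visited. This has probability at most $n/M$, so the error has norm $O(\sqrt{n/M})$.

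The error is subsequently transported by the true evolution, which is unitary. We therefore never have to follow a path after its first self-intersection. At time $s$ the relevant $n$ are of order $s$, and the accumulated error is of order
\[
\int_0^t \dd s \, \sqrt{s/M} \asymp t^{3/2} M^{-1/2}.
\]
It is small when $t \ll M^{1/3}$.

\section{The path expansion} \label{sec:paths}

\subsection{The coefficients}

We set $\alpha_{-1} := 0$.

\begin{lemma} \label{lem:alpha}
For $n \geq 0$ and $t \geq 0$ we have
\begin{equation} \label{ode}
\ii\, \partial_t \alpha_n = \tfrac12 (\alpha_{n+1} + \alpha_{n-1}), \qquad \alpha_n(0) = \delta_{n0}.
\end{equation}
Moreover $\E\, \nu_t^2 \leq t^2$, and hence $\E\, \nu_t \leq t$.
\end{lemma}

\begin{proof}
For $n \geq -1$ we have $\alpha_n(t) = \frac1\pi \int_{-\pi}^\pi \dd\theta \, g_t(\theta) \sin((n+1)\theta)$. Thus \eqref{ode} follows from $g_0(\theta) = \sin\theta$, from $\ii\, \partial_t g_t = g_t \cos\theta$, and from
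\[
2\cos\theta \, \sin((n+1)\theta) = \sin((n+2)\theta) + \sin(n\theta).
\]
Parseval's identity for $\partial_\theta g_t = \ee^{-\ii t\cos\theta}(\cos\theta + \ii t \sin^2\theta)$ gives
\[
1 + \E\, \nu_t^2 \leq \E (\nu_t + 1)^2 = \frac1\pi \int_{-\pi}^\pi \dd\theta \, (\cos^2\theta + t^2 \sin^4\theta) = 1 + \tfrac34 t^2. \qedhere
\]
\end{proof}

\subsection{Self-avoiding paths and lassos}

A \emph{path} of length $\abs{\gamma} = n$ is a sequence $\gamma = (x_0, \dots, x_n)$ in $\Lambda_N$ with $x_0 = 0$ and $x_{i} \sim x_{i+1}$ for all $i$. There are $M^n$ such paths. To $\gamma$ we associate the random vector
\[
v_\gamma := K_{x_n x_{n-1}} \cdots K_{x_1 x_0} \, \delta_{x_n},
\]
with $v_\gamma = \delta_0$ if $n = 0$. Writing $\gamma y$ for $\gamma$ followed by a step to $y$, we have
\begin{equation} \label{step}
K v_\gamma = \sum_{y \sim x_n} v_{\gamma y}.
\end{equation}

A path is \emph{self-avoiding} if its sites are distinct. It is a \emph{lasso} if $x_0, \dots, x_{n-1}$ are distinct and $x_n = x_j$ for some $j \leq n - 3$. Let $\mathcal S_n$ and $\mathcal L_n$ be the sets of self-avoiding paths and of lassos of length $n$, and put $\mathcal S := \bigcup_n \mathcal S_n$ and $\mathcal L := \bigcup_n \mathcal L_n$. Both sets are finite, so all sums over paths below are finite.

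\begin{lemma}[Orthogonality] \label{lem:orth}
For deterministic complex numbers $c_\gamma$ and any $x \in \Lambda_N$,
\begin{align}
\E\, \Bigl\lvert \sum_{\gamma \in \mathcal S} c_\gamma v_\gamma(x) \Bigr\rvert^2 &= \sum_{\gamma \in \mathcal S \text{ ending at } x} \abs{c_\gamma}^2 M^{-\abs{\gamma}}, \label{orthS} \\
\Bigl\lVert \sum_{\gamma \in \mathcal L} c_\gamma v_\gamma \Bigr\rVert_2^2 &\leq 2 \sum_{\gamma \in \mathcal L} \abs{c_\gamma}^2 M^{-\abs{\gamma}}. \label{orthL}
\end{align}
\end{lemma}

\begin{proof}
A path in $\mathcal S \cup \mathcal L$ uses no edge twice, and $\norm{v_\gamma}_2^2 = M^{-\abs{\gamma}}$. If two such paths $\gamma, \gamma'$ have different sets of edges, then some edge occurs exactly once in the product $\overline{v_\gamma(x)}\, v_{\gamma'}(x)$. By independence and \eqref{entries}, this product has expectation zero.

A self-avoiding path from $0$ is determined by its set of edges, which proves \eqref{orthS}. A lasso is determined by its set of edges and the direction in which it goes around its cycle. Grouping the lassos into the resulting pairs and using $\norm{u + u'}_2^2 \leq 2\norm{u}_2^2 + 2\norm{u'}_2^2$ gives \eqref{orthL}.
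\end{proof}

\subsection{The recursion}

For $\gamma \in \mathcal S$, let $m_\gamma$ be the number of neighbours of the endpoint of $\gamma$ that lie on $\gamma$. Clearly $m_\gamma \leq \min(\abs{\gamma}, M)$. With the convention $\mathcal S_{-1} := \emptyset$, define
\[
\Phi_n := \sum_{\gamma \in \mathcal S_n} v_\gamma, \qquad
A_n := \sum_{\gamma \in \mathcal L_{n+1}} v_\gamma, \qquad
B_n := \sum_{\gamma \in \mathcal S_{n-1}} \frac{m_\gamma}{M} \, v_\gamma.
\]
In particular $\Phi_{-1} = 0$ and $\Phi_0 = \delta_0$.

\begin{lemma} \label{lem:rec}
For all $n \geq 0$ we have $K\Phi_n = \Phi_{n+1} + \Phi_{n-1} + A_n - B_n$.
\end{lemma}

\begin{proof}
Sum \eqref{step} over $\gamma = (x_0, \dots, x_n) \in \mathcal S_n$, and distinguish three cases.
\begin{enumerate}
\item[(i)] The terms in which $y$ is not on $\gamma$ add up to $\Phi_{n+1}$.
\item[(ii)] The terms in which $y = x_j$ with $j \leq n - 2$ add up to $A_n$.
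\item[(iii)] If $y = x_{n-1}$, put $\gamma' := (x_0, \dots, x_{n-1})$. Then
\[
v_{\gamma y} = \abs{K_{x_n x_{n-1}}}^2 \, v_{\gamma'} = M^{-1} v_{\gamma'}.
\]
Each $\gamma' \in \mathcal S_{n-1}$ has exactly $M - m_{\gamma'}$ extensions $\gamma \in \mathcal S_n$, so these terms add up to $\Phi_{n-1} - B_n$. \qedhere
\end{enumerate}
\end{proof}

\section{The error term: proof of Theorem \ref{thm:comparison}} \label{sec:error}

Our approximate solution and its remainder are the finite sums
\[
\Psi_t := \sum_{n \geq 0} \alpha_n(t) \Phi_n, \qquad R_t := \sum_{n \geq 0} \alpha_n(t) (A_n - B_n).
\]

\begin{proposition} \label{prop:duhamel}
For $t \geq 0$ we have $\norm{\ee^{-\ii t K/2} \delta_0 - \Psi_t}_2 \leq t^{3/2} M^{-1/2}$.
\end{proposition}

\begin{proof}
By \eqref{ode} and Lemma \ref{lem:rec}, we have $\Psi_0 = \delta_0$ and
\[
2\ii\, \partial_t \Psi_t = \sum_{n \geq 0} \alpha_n(t) (\Phi_{n-1} + \Phi_{n+1}) = K\Psi_t - R_t.
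\]
Hence $\partial_s (\ee^{\ii s K/2} \Psi_s) = \frac{\ii}{2} \ee^{\ii s K/2} R_s$. Since $\ee^{\ii s K/2}$ is unitary for every realization of $K$, integration gives
\begin{equation} \label{duhamel}
\norm{\ee^{-\ii t K/2} \delta_0 - \Psi_t}_2 \leq \frac12 \int_0^t \dd s \, \norm{R_s}_2.
\end{equation}

A lasso of length $n + 1$ is a path of length $n$ followed by a step to one of its earlier sites, so $\abs{\mathcal L_{n+1}} \leq n M^n$. Thus \eqref{orthL} and Lemma \ref{lem:alpha} yield
\begin{equation} \label{boundA}
\Bigl\lVert \sum_n \alpha_n(s) A_n \Bigr\rVert_2^2 \leq 2 \sum_n \abs{\alpha_n(s)}^2 \frac{\abs{\mathcal L_{n+1}}}{M^{n+1}} \leq \frac{2\, \E\, \nu_s}{M} \leq \frac{2s}{M}.
\end{equation}
For $\gamma \in \mathcal S_{n-1}$ we have $m_\gamma^2 \leq nM$, and $\abs{\mathcal S_{n-1}} \leq M^{n-1}$. Thus \eqref{orthS}, summed over $x$, yields
\begin{equation} \label{boundB}
\Bigl\lVert \sum_n \alpha_n(s) B_n \Bigr\rVert_2^2 = \sum_n \abs{\alpha_n(s)}^2 \sum_{\gamma \in \mathcal S_{n-1}} \frac{(m_\gamma/M)^2}{M^{n-1}} \leq \frac{\E\, \nu_s}{M} \leq \frac{s}{M}.
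\end{equation}
Therefore $\norm{R_s}_2 \leq 3\sqrt{s/M}$, and the claim follows from \eqref{duhamel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Put $u := \ee^{-\ii t H/2}\delta_0 = \ee^{-\ii \tau K/2}\delta_0$. Abbreviate $\varrho(x) := \varrho(t,x) = \E\abs{u(x)}^2$ and $p(x) := p(\tau,x)$. By \eqref{orthS},
\[
q(x) := \E \abs{\Psi_\tau(x)}^2 = \sum_n \abs{\alpha_n(\tau)}^2 \, \frac{\#\{\gamma \in \mathcal S_n \text{ ending at } x\}}{M^n} \leq p(x),
\]
because $p(x)$ is the same sum with all paths counted. In particular $\norm{\Psi_\tau}_2 \leq 1$. The Cauchy--Schwarz inequality now gives
\[
\sum_x \abs{\varrho(x) - q(x)} \leq \norm{u - \Psi_\tau}_2 \bigl(\norm{u}_2 + \norm{\Psi_\tau}_2\bigr) \leq 2 \norm{u - \Psi_\tau}_2.
\]
Since $\varrho$ and $p$ both have total mass one, and $q \leq p$,
\begin{equation} \label{tv}
\sum_x \abs{\varrho - p} = 2\sum_x (\varrho - p)_+ \leq 2 \sum_x \abs{\varrho - q} \leq 4 \norm{u - \Psi_\tau}_2.
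\end{equation}
It remains to apply Proposition \ref{prop:duhamel}.
\end{proof}

\section{The random walk: proof of Theorem \ref{thm:main}} \label{sec:walk}

Let $\lambda$ be a random variable with density $\frac{4}{\pi}\lambda^2(1 - \lambda^2)^{-1/2}$ on $[0,1]$.

\begin{lemma} \label{lem:clock}
If $\eta \to \infty$ and $\tau/\eta \to T \in [0,\infty)$, then $\nu_\tau/\eta \to T\lambda$ in distribution.
\end{lemma}

\begin{proof}
Fix $r \in \R$ and put $h := r/\eta$. By \eqref{alpha} and the orthogonality of sines and cosines,
\begin{align*}
\E \cos\bigl(h(\nu_\tau + 1)\bigr) &= \frac1\pi \int_{-\pi}^\pi \dd\theta \; \overline{g_\tau(\theta)} \, g_\tau(\theta + h) \\
&= \frac1\pi \int_{-\pi}^\pi \dd\theta \, \sin\theta \, \sin(\theta + h) \, \ee^{\ii\tau(\cos\theta - \cos(\theta + h))}.
\end{align*}
By dominated convergence this tends to
\[
\frac1\pi \int_{-\pi}^\pi \dd\theta \, \sin^2\theta \; \ee^{\ii rT\sin\theta} = \frac4\pi \int_0^{\pi/2} \dd\theta \, \sin^2\theta \, \cos(rT\sin\theta) = \E \cos(rT\lambda).
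\]
Let $\sigma$ be an independent uniform sign. L\'evy's continuity theorem shows that $\sigma(\nu_\tau + 1)/\eta \to \sigma T\lambda$ in distribution. Taking absolute values proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z$ be a standard Gaussian vector in $\R^d$, independent of $\lambda$, and put $Y_T := \sqrt{T\lambda/(d+2)}\, Z$. The right-hand side of \eqref{main} equals $\E\, \varphi(Y_T)$, which is continuous in $T \geq 0$. By compactness of $[0,T_0]$, it suffices to consider an arbitrary sequence of parameters $(W, N, T_W)$ with $W \to \infty$, $N \geq W^{1 + d/6}$ and $T_W \to T$, and to prove that
\begin{equation} \label{goal}
\sum_x \varrho(\eta T_W, x)\, \varphi\biggl(\frac{x}{W\sqrt\eta}\biggr) \longrightarrow \E\, \varphi(Y_T).
\end{equation}
Put $\tau := \eta T_W \sqrt{M/(M-1)}$, so that $\tau/\eta \to T$. Since $\kappa < 1/3$, we have $\tau^3/M \to 0$. By Theorem \ref{thm:comparison} we may replace $\varrho(\eta T_W, x)$ with $p(\tau,x)$ in \eqref{goal}.

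We claim that $Y := X_{\nu_\tau}/(W\sqrt\eta)$ converges in distribution to $Y_T$. The rescaled step $X_1/W$ is symmetric and bounded by one. Its law converges to the uniform law on the unit ball, whose covariance matrix is $(d+2)^{-1}$ times the identity. For fixed $k \in \R^d$ and large $W$, Taylor expansion therefore gives
\[
\E\, \ee^{\ii k \cdot X_1/(W\sqrt\eta)} = \ee^{-c_W/\eta}, \qquad 0 \leq c_W \longrightarrow c := \frac{\abs{k}^2}{2(d+2)}.
\]
Conditioning on $\nu_\tau$ and using Lemma \ref{lem:clock}, we obtain
\[
\E\, \ee^{\ii k \cdot Y} = \E\, \ee^{-c_W \nu_\tau/\eta} \longrightarrow \E\, \ee^{-cT\lambda} = \E\, \ee^{\ii k \cdot Y_T},
\]
which proves the claim.

In particular $Y$ is tight. Since $N/(W\sqrt\eta) \to \infty$, the point $X_{\nu_\tau}$ lies in the cube $\Lambda_N$ with probability tending to one. Hence
\[
\sum_x p(\tau,x)\, \varphi\biggl(\frac{x}{W\sqrt\eta}\biggr) = \E\, \varphi(Y) + o(1) \longrightarrow \E\, \varphi(Y_T). \qedhere
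\]
\end{proof}

\section{Delocalization: proof of Theorem \ref{thm:deloc}} \label{sec:deloc}

We use a variant of the argument of Chen \cite{Ch}, which is also the one used in \cite{EK1}. Let $U := \ee^{-\ii t H/2}$, and let $\Pi$ be the orthogonal projection onto the span of $\{\psi_j : j \in \mathfrak A_{\varepsilon,\ell}\}$. Inserting $P_{x,\ell} + (1 - P_{x,\ell})$ into each scalar product, we find
\[
\abs{\mathfrak A_{\varepsilon,\ell}} = \sum_x \langle U\delta_x, U\Pi\delta_x \rangle \leq \sum_x \norm{P_{x,\ell}\, U\Pi\delta_x} + \sum_x \norm{(1 - P_{x,\ell})\, U\delta_x}.
\]
Expanding $U\Pi\delta_x$ in the eigenbasis bounds the first sum on the right by
\[
\sum_{j \in \mathfrak A_{\varepsilon,\ell}} \sum_x \abs{\psi_j(x)} \, \norm{P_{x,\ell}\, \psi_j} \leq \varepsilon \abs{\mathfrak A_{\varepsilon,\ell}}.
\]
The law of $H$ is translation invariant, so Jensen's inequality gives
\[
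(1 - \varepsilon)\, N^{-d}\, \E \abs{\mathfrak A_{\varepsilon,\ell}} \leq \Bigl(\sum_{\abs{x} < \ell} \varrho(t,x)\Bigr)^{1/2}.
\]
Choose $t = W^{d\kappa'}$ with $\kappa < \kappa' < 1/3$. Then $\ell/W^{1 + d\kappa'/2} \to 0$. The measure $L(1,X)\,\dd X$ has no atom at the origin, so Theorem \ref{thm:main} with exponent $\kappa'$ shows that the right-hand side tends to zero, uniformly in $N \geq W^{1 + d/6}$. \qed

\section{Longer times and general entries} \label{sec:further}

The exponent $1/3$ came from the crude count of lassos in \eqref{boundA}, together with \eqref{boundB}. Both bounds can be improved, and the condition $\abs{\xi_{xy}} = 1$ can be dropped. Let $\kappa_* := 2/5$ if $d = 1$, and $\kappa_* := 1/2$ if $d \geq 2$. The exponent $2/5$ is the one identified in \cite[Section 11]{EK1} as the expected limit of a refined graphical analysis.

\begin{theorem} \label{thm:further}
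Suppose that the variables $\xi_{xy} = \overline{\xi_{yx}}$ are independent for different edges, with
\[
\E\, \xi_{xy} = 0, \qquad \E \abs{\xi_{xy}}^2 = 1, \qquad \E \abs{\xi_{xy}}^4 \leq \mu
\]
for a fixed $\mu$. If $0 < \kappa < \kappa' \leq \kappa_*$, then \eqref{main} holds uniformly in $N \geq W^{1 + d\kappa'/2}$ and $0 \leq T \leq T_0$.
\end{theorem}

Below, $c$ and $C$ are positive constants depending only on $d$, $\mu$ and $T_0$. We need a standard bound on return probabilities, and include its proof.

\begin{lemma} \label{lem:return}
For large $W$ and all $k \geq 2$ we have
\[
\P(X_k \in N\Z^d) \leq \frac{C}{M k^{d/2}} + \frac{C}{N^{d}}.
\]
\end{lemma}

\begin{proof}
Let $\chi(\omega) := \E\, \ee^{\ii \omega \cdot X_1}$ for $\omega \in [-\pi,\pi]^d$. A fraction at least $c$ of the points of $\mathcal D$ form the cube $\{1, \dots, m\}^d$, where $m := [W/\sqrt d\,]$. For $m \geq 2$ and $\abs{\theta} \leq \pi$, the Dirichlet kernel obeys
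\[
\Bigl\lvert \frac1m \sum_{j=1}^m \ee^{\ii j\theta} \Bigr\rvert = \frac{\abs{\sin(m\theta/2)}}{m\abs{\sin(\theta/2)}} \leq 1 - c\min(m^2\theta^2, 1).
\]
Applying this to the largest component of $\omega$ gives $\abs{\chi(\omega)} \leq \ee^{-c\min(W^2\abs{\omega}^2, 1)}$. Now sum over $\omega \in \frac{2\pi}{N}\Lambda_N$, treating $W\abs{\omega} \leq 1$ and $W\abs{\omega} > 1$ separately. Since $N^{-d}\sum_\omega \abs{\chi(\omega)}^2 = 1/M$, Fourier inversion gives
\begin{align*}
\P(X_k \in N\Z^d) = \frac{1}{N^d}\sum_\omega \chi(\omega)^k &\leq \frac{1}{N^d}\sum_\omega \ee^{-ckW^2\abs{\omega}^2} + \frac{\ee^{-c(k-2)}}{M} \\
&\leq C\biggl(\frac1N + \frac{1}{W\sqrt k}\biggr)^d + \frac{\ee^{-c(k-2)}}{M}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:further}]
Lemma \ref{lem:orth} holds with the same proof. In Lemma \ref{lem:rec} only case (iii) changes. For $n \geq 1$ it produces the additional term
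\[
F_n := \frac1M \sum_{\gamma \in \mathcal S_n} \bigl(\abs{\xi_{x_n x_{n-1}}}^2 - 1\bigr)\, v_{(x_0, \dots, x_{n-1})},
\]
so $\sum_{n \geq 1} \alpha_n(s) F_n$ must be added to $R_s$. With this change, \eqref{duhamel} and \eqref{tv} remain valid. Apart from the convergence of $\varrho - p$ to zero, Section \ref{sec:walk} used only $\eta \to \infty$ and $N/(W\sqrt\eta) \to \infty$. It therefore suffices to show that $\eta \sup_{s \leq C\eta} \norm{R_s}_2 \to 0$.

The summand of $F_n$ indexed by $\gamma$ contains one independent centred factor for each edge of $\gamma$. As in Lemma \ref{lem:orth}, the summands for different $\gamma \in \mathcal S$ are orthogonal. Including the prefactor, each has squared norm at most $\mu M^{-n-1}$. Hence
\[
\Bigl\lVert \sum_{n \geq 1} \alpha_n(s) F_n \Bigr\rVert_2^2 \leq \frac{\mu}{M}.
\]

Next, let $b(s) := \sqrt s$ if $d = 1$, and $b(s) := \log(1 + s)$ if $d \geq 2$. A lasso ends with a closed loop of some length $k \geq 3$, so Lemma \ref{lem:return} gives
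\[
\frac{\abs{\mathcal L_{n+1}}}{M^{n+1}} \leq \sum_{k=3}^{n+1} \P(X_k \in N\Z^d) \leq C\biggl(\frac{b(n)}{M} + \frac{n}{N^d}\biggr).
\]
We insert this into \eqref{boundA}, and use $m_\gamma^2 \leq n^2$ in \eqref{boundB}. By concavity of $b$ and Lemma \ref{lem:alpha},
\[
\norm{R_s}_2^2 \leq C\biggl(\frac{1 + b(s)}{M} + \frac{s}{N^d} + \frac{s^2}{M^2}\biggr).
\]
Since $N \geq W\sqrt\eta$, we have $\eta/N^d \leq C\, b(\eta)/M$. Consequently
\[
\eta^2 \sup_{s \leq C\eta} \norm{R_s}_2^2 \leq C\biggl(\frac{\eta^2\, b(\eta)}{M} + \frac{\eta^4}{M^2}\biggr),
\]
which tends to zero for $\kappa < \kappa_*$.
\end{proof}

\end{document}
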